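\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\Pl}{P_{\ell}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Arbitrary patterns of equality between chromatic polynomials and list-color functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $\F(G)$ be the set of positive integers $k$ at which the list-color function $\Pl(G,k)$ is smaller than the chromatic polynomial $P(G,k)$. Donner proved that $\F(G)$ is finite. Zhang and Dong recently showed that, for each $k\ge3$, there are $k$-chromatic graphs $G$ with $k\notin\F(G)$ and $k+1\in\F(G)$. We prove that $\F(G)$ can be any finite set of integers greater than $1$. Every finite subset of $\{3,4,\dots\}$ equals $\F(G)\setminus\{2\}$ for some connected bipartite planar graph $G$ of arbitrarily large girth, and the ratios $\Pl(G,k)/P(G,k)$ on this subset can be prescribed with arbitrary precision. We also determine all possible triples $(\chi(G),\chi_\ell(G),\F(G))$.
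\end{abstract}

\section{Introduction}\label{secintro}

Graphs in this paper are finite and simple unless they are called multigraphs. We write $V(G)$ and $E(G)$ for the vertex set and the edge set of a graph $G$. Let $\N$ be the set of positive integers, let $\N_3=\{3,4,5,\dots\}$, and let $[k]=\{1,\dots,k\}$ for $k\in\N$. Logarithms are natural. A graph is \textit{$2$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $2$.

A \textit{proper $k$-coloring} of $G$ is a mapping from $V(G)$ to $[k]$ that takes different values at adjacent vertices. The number of such mappings is the \textit{chromatic polynomial} $P(G,k)$, which goes back to Birkhoff~\cite{Birk}. The least $k\in\N$ with $P(G,k)>0$ is the chromatic number $\chi(G)$.

In list-coloring, due to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, each vertex has its own set of permitted colors. A \textit{$k$-list assignment} $L$ of $G$ gives each vertex $v$ a set $L(v)$ of $k$ colors. An \textit{$L$-coloring} chooses a color from each $L(v)$ so that adjacent vertices get different colors, and $P(G,L)$ is the number of $L$-colorings. The \textit{list-color function} $\Pl(G,k)$ is the least value of $P(G,L)$ over all $k$-list assignments $L$. The least $k\in\N$ with $\Pl(G,k)>0$ is the list chromatic number $\chi_\ell(G)$.

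We call $L$ \textit{constant} if all its lists are the same. In that case $P(G,L)=P(G,k)$, and so $\Pl(G,k)\le P(G,k)$. To record where and by how much the two functions differ, put
\[
\F(G)=\{k\in\N:\Pl(G,k)<P(G,k)\}
\qquad\text{and}\qquad
\rho(G,k)=\frac{\Pl(G,k)}{P(G,k)}\quad\text{for } k\ge\chi(G).
\]
The comparison of the two functions was initiated by Kostochka and Sidorenko~\cite{KS}. The basic result is due to Donner.

\begin{theorem}[\cite{Donner}]\label{donner}
The set $\F(G)$ is finite for every graph $G$.
\end{theorem}

Let $\tau(G)$ be the least integer $t\ge\chi(G)$ such that no $k\ge t$ belongs to $\F(G)$. Upper bounds on $\tau(G)$ were obtained by Thomassen~\cite{Thom}, by Wang, Qian and Yan~\cite{WQY}, and by Dong and Zhang~\cite{DZ}. More recently, Zhang and Dong~\cite{ZD2} proved that $\tau(G)\le\lceil 23.41\Delta\rceil$ for connected graphs of maximum degree $\Delta\ge3$, and Zhao, Yan and Lu~\cite{ZYL} proved that $\tau(G)\le\lceil 8m/\log(m+1)\rceil$ for graphs with $m\ge1$ edges.

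These results concern the largest element of $\F(G)$. The following question of Kirov and Naimi concerns its shape.

\begin{question}[\cite{KN}]\label{quesKN}
If $\Pl(G,k)=P(G,k)>0$, must $\Pl(G,k+1)=P(G,k+1)$?
\end{question}

The answer is yes for $k\le2$; see~\cite{AM}. For larger $k$ it was settled by Zhang and Dong.

\begin{theorem}[\cite{ZD}]\label{thmZD}
For every $k\in\N_3$, infinitely many graphs $G$ satisfy $\Pl(G,k)=P(G,k)>0$ and $k+1\in\F(G)$.
\end{theorem}

They also showed that every graph $H$ with $\Pl(H,k)=P(H,k)>0$ can be enlarged to such a graph. All the examples in~\cite{ZD} have chromatic number $k$, so equality is lost immediately after the first value at which $P(G,k)$ is positive. This leaves open whether equality can hold at several values before it is lost, whether it can be lost and regained repeatedly, and whether it persists for bipartite graphs.

In this paper, we show that the pattern of equality on $\N_3$ is subject to no restriction other than Theorem~\ref{donner}, even for very sparse graphs.

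\begin{theorem}\label{main1}
Let $S$ be a non-empty finite subset of $\N_3$, let $I_k\subseteq(0,1)$ be a non-empty open interval for each $k\in S$, and let $g\in\N$. There are infinitely many connected, bipartite, planar, $2$-degenerate graphs $G$ of girth at least $g$ with the following properties.
\begin{enumerate}
\item[(i)] For every $k\in S$, we have $\rho(G,k)\in I_k$. In particular, $0<\Pl(G,k)<P(G,k)$.
\item[(ii)] For every $k\in\N_3\setminus S$, we have $\Pl(G,k)=P(G,k)>0$, and this minimum is attained only by the constant $k$-list assignments.
\end{enumerate}
The same statement holds with ``bipartite'' replaced by ``$K_4$-minor-free''.
\end{theorem}

Taking $S=\{k+1\}$ gives Theorem~\ref{thmZD} with bipartite planar graphs for which $k+1$ is the only exception in $\N_3$. Taking $S=\{4,6,\dots,2m\}$ gives graphs for which equality is lost and regained $m-1$ times.

The graphs of Theorem~\ref{main1} can be attached to a given graph so as to create new exceptions at prescribed places and nowhere else in $\N_3$. The case $S=\{k+1\}$ of the next theorem gives an enlargement of the kind found in~\cite{ZD}.

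\begin{theorem}\label{main2}
Let $H$ be a graph with at least one edge, and let $S$ be a non-empty finite subset of $\N_3$ with $\min S\ge\chi(H)$. Then $H$ is an induced subgraph of infinitely many graphs $G$ such that $\chi(G)=\chi(H)$, $\chi_\ell(G)\le\max\{3,\chi_\ell(H)\}$ and
\[
\F(G)\cap\N_3=(\F(H)\cap\N_3)\cup S.
\]
If $H$ is connected, then so are these graphs.
\end{theorem}

Finally, we obtain a complete description of the possible sets $\F(G)$, even when both chromatic numbers are specified.

\begin{theorem}\label{main3}
Let $r,s\in\N$ with $r\le s$, and let $S\subseteq\N$. There is a graph $G$ with $\chi(G)=r$, $\chi_\ell(G)=s$ and $\F(G)=S$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $r=s=1$ and $S=\emptyset$;
\item[(ii)] $r=s=2$ and $S\subseteq\{2\}$;
\item[(iii)] $r\ge2$, $s\ge3$, and $S$ is a finite set with $\{k\in\N:r\le k<s\}\subseteq S\subseteq\{k\in\N:k\ge r\}$.
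\end{enumerate}
The graph can always be chosen connected. In particular, a subset of $\N$ is of the form $\F(G)$ if and only if it is finite and does not contain $1$.
\end{theorem}

We prove Theorem~\ref{main1} in Section~\ref{sec2} and deduce Theorems~\ref{main2} and~\ref{main3} in Section~\ref{sec3}. Section~\ref{sec4} discusses sharpness and the questions that remain.

\section{Proof of Theorem~\ref{main1}}\label{sec2}

The construction in~\cite{ZD} uses a subgraph that forbids two vertices to share a color when $k$ colors are available, and permits it when $k+1$ are available. We also use the number of colors as a switch, but we must control all $k\in\N_3$ at once. There are three steps. First, we show that adding many long paths forces the ends of chosen edges to have equal lists in every minimizing assignment. Second, we build a graph with two terminals whose colors are correlated to a prescribed degree for $k\in S$, and are almost independent for all other $k$. Third, we insert this graph into every edge of a graph whose list-color function is small. The result behaves like a forest when $k\notin S$.

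We begin with paths. For odd $n\ge3$ and $k\in\N_3$, let
\[
T_n(k)=\frac{(k-1)^n+1}{k}.
\]
Let $\mathbf I$ and $\mathbf J$ be the identity matrix and the all-ones matrix of order $k$. Since $(\mathbf J-\mathbf I)^n=T_n(k)\mathbf J-\mathbf I$, a path of length $n$ has $T_n(k)$ proper $k$-colorings with given distinct colors at its ends, and $T_n(k)-1$ with a given common color at its ends. Coloring the inner vertices one by one gives $T_n(k)-1\ge(k-2)(k-1)^{n-2}$. As $(k-1)^2\ge k$, it follows that
\begin{equation}\label{Tlarge}
T_n(k)-1\ge k^j\qquad\text{whenever } j\in\N \text{ and } n\ge 2j+2.
\end{equation}

The proof of the first lemma completes the partial matchings between consecutive lists to perfect matchings. This device comes from DP-coloring, and it was applied to list-colorings of paths by Allred and Mudrock~\cite{AM}.

\begin{lemma}\label{lempath}
Let $n\ge5$ be odd, let $k\in\N_3$, and put $T=T_n(k)$. Let $L$ be a $k$-list assignment of a path $x_0x_1\cdots x_n$. For $a\in L(x_0)$ and $b\in L(x_n)$, let $f(a,b)$ be the number of $L$-colorings that give $a$ to $x_0$ and $b$ to $x_n$.
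\begin{enumerate}
\item[(i)] $f(a,b)\ge T-1$ for all $a$ and $b$.
\item[(ii)] If $L$ is not constant, then there are an end $x\in\{x_0,x_n\}$ and a color $c\in L(x)$ such that $f(a,b)\ge(1+k^{-2})(T-1)$ for every pair $(a,b)$ that gives $c$ to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in[n]$, choose a bijection $\pi_i:L(x_{i-1})\to L(x_i)$ that fixes every color common to the two lists. Call a choice $\varphi$ of colors from the lists \textit{safe} if $\varphi(x_i)\ne\pi_i(\varphi(x_{i-1}))$ for all $i\in[n]$. Every safe choice is an $L$-coloring. If we rename the colors along the bijections $\pi_i$, the safe choices become the proper $k$-colorings of the path. Hence at least $T-1$ safe choices have given end colors, which proves (i).

For (ii), take $i$ with $L(x_{i-1})\ne L(x_i)$. By reversing the path if necessary, we may assume that $n-i\ge2$. Let $d\in L(x_{i-1})\setminus L(x_i)$ and $d'=\pi_i(d)$. Then $d\ne d'$, and an $L$-coloring that gives $d$ to $x_{i-1}$ and $d'$ to $x_i$ is not safe.

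At least $(k-1)^{i-1}$ $L$-colorings of $x_0\cdots x_{i-1}$ give $d$ to $x_{i-1}$. So some color $c\in L(x_0)$ is given to $x_0$ by at least $(k-1)^{i-1}/k$ of them. For each $b\in L(x_n)$, at least $(k-2)(k-1)^{n-i-2}$ $L$-colorings of $x_i\cdots x_n$ give $d'$ to $x_i$ and $b$ to $x_n$. Therefore
\[
f(c,b)\ge T-1+\frac{(k-2)(k-1)^{n-3}}{k}\ge T-1+\frac{(k-1)^n}{k^3}\ge(1+k^{-2})(T-1),
\]
where the second inequality uses $k^2(k-2)\ge(k-1)^3$ for $k\ge3$.
\end{proof}

Call a graph $H$ \textit{$s$-extendable} if, for every $s$-list assignment $L$, every vertex $v$ and every $c\in L(v)$, some $L$-coloring gives $c$ to $v$. Such a graph is $k$-extendable for all $k\ge s$. For $R\subseteq E(H)$, call a list assignment $L$ of $H$ \textit{$R$-constant} if $L(u)=L(v)$ for all $uv\in R$. The next lemma allows us to minimize over $R$-constant assignments only, for all $k$ simultaneously.

\begin{lemma}\label{lemears}
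Let $s\in\N_3$, let $H$ be an $s$-extendable graph with $h$ vertices, let $R\subseteq E(H)$, and let $n\ge2h+10$ be odd. Obtain $H_N$ from $H$ by adding, for each $uv\in R$, $N$ paths of length $n$ from $u$ to $v$, all with new inner vertices. If $N$ is sufficiently large, then the following hold for every $k\ge s$.
\begin{enumerate}
\item[(i)] $\rho(H_N,k)$ is the minimum of $P(H,L)/P(H,k)$ over all $R$-constant $k$-list assignments $L$ of $H$.
\item[(ii)] If $P(H,L)>P(H,k)$ for every non-constant $R$-constant $k$-list assignment $L$ of $H$, then $P(H_N,L)>P(H_N,k)$ for every non-constant $k$-list assignment $L$ of $H_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call the added paths \textit{ears}; an ear includes its two ends. Let $\tau=\tau(H)$, which exists by Theorem~\ref{donner}, and let $N>h\tau^{h+3}\log\tau$. Fix $k\ge s$ and put $T=T_n(k)$. The ends of each ear are adjacent, so
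\[
P(H_N,k)=P(H,k)\,T^{N|R|}.
\]

Let $L$ be a $k$-list assignment of $H_N$, let $L_0$ be its restriction to $H$, and let $\nu$ be the number of ears on which $L$ is not constant. We claim that
\begin{equation}\label{key}
\frac{P(H_N,L)}{P(H_N,k)}\ge\frac{P(H,L_0)}{P(H,k)}\exp\bigl(\nu k^{-h-3}\bigr),
\end{equation}
with equality if $\nu=0$.

Let $\varphi$ be a uniformly random $L_0$-coloring of $H$. For an ear $Q$, let $f_Q$ be the number of ways to extend $\varphi$ to $Q$. By Jensen's inequality,
\begin{equation}\label{jensen}
P(H_N,L)=P(H,L_0)\,\mathbb E\prod_Q f_Q\ge P(H,L_0)\,T^{N|R|}\exp\Bigl(\sum_Q\mathbb E\log\frac{f_Q}{T}\Bigr).
\end{equation}
If $L$ is constant on $Q$, then $f_Q=T$. Otherwise, take $x$ and $c$ from Lemma~\ref{lempath}(ii). Since $H$ is $k$-extendable and has at most $k^h$ $L_0$-colorings, $\varphi(x)=c$ with probability at least $k^{-h}$. Also $T-1\ge k^{h+4}$ by (\ref{Tlarge}). Hence Lemma~\ref{lempath} gives
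\[
\mathbb E\log\frac{f_Q}{T}\ge k^{-h}\log(1+k^{-2})-\log\frac{T}{T-1}
\ge\frac12k^{-h-2}-k^{-h-4}\ge k^{-h-3}.
\]
Together with (\ref{jensen}), this proves the claim.

Suppose that $L_0$ is not $R$-constant. Then $\nu\ge N$. If $k\ge\tau$, then $P(H,L_0)\ge P(H,k)$. If $k<\tau$, then $P(H,L_0)\ge1$ and $\exp(Nk^{-h-3})>k^h\ge P(H,k)$. In both cases, (\ref{key}) yields $P(H_N,L)>P(H_N,k)$.

So every minimizing assignment of $H_N$ restricts to an $R$-constant assignment of $H$. Conversely, every $R$-constant assignment of $H$ extends to an assignment of $H_N$ with $\nu=0$. Thus (i) follows from (\ref{key}).

For (ii), let $L$ be non-constant. By the above, we may assume that $L_0$ is $R$-constant. Then either $L_0$ is non-constant and $P(H,L_0)>P(H,k)$, or $L_0$ is constant and $\nu\ge1$. In both cases the right-hand side of (\ref{key}) exceeds $1$.
\end{proof}

We turn to the second step, which involves ordinary colorings only. By increasing $g$, we may assume that it is odd and at least $3$. A \textit{thread} is a path of length $g$. A \textit{link} is a graph $D$ obtained from a connected loopless multigraph with two distinct marked vertices $p$ and $q$, the \textit{terminals}, by replacing every edge with a thread. We distinguish two types of links:
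\begin{itemize}
\item $D$ has \textit{type I} if $D$ is bipartite with $p$ and $q$ in the same part, and $D+pq$ is planar;
\item $D$ has \textit{type II} if $D+pq$ has no $K_4$ minor.
\end{itemize}
The \textit{parallel composition} of two links identifies their first terminals and identifies their second terminals. The \textit{series composition} identifies the second terminal of one with the first terminal of the other, and has the two remaining terminals as its terminals. Both planar graphs and $K_4$-minor-free graphs are closed under gluing along an edge and under deleting edges. Hence both compositions preserve each type.

For $k\in\N_3$, let $a_D(k)$ be the number of proper $k$-colorings of $D$ in which $p$ and $q$ both get color $1$, and let $b_D(k)$ be the number in which they get colors $1$ and $2$, respectively. Both numbers are positive. Put
\begin{equation}\label{wtheta}
w_D(k)=\frac{a_D(k)}{b_D(k)},\qquad
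\theta_D(k)=\frac{w_D(k)-1}{w_D(k)+k-1},\qquad\text{so that}\qquad
w_D(k)=1+\frac{k\,\theta_D(k)}{1-\theta_D(k)}.
\end{equation}
For fixed $k$, $\theta_D(k)$ is an increasing function of $w_D(k)$ and is less than $1$. Moreover,
\begin{equation}\label{anti}
w_D(k)\le1\quad\text{implies}\quad-\frac1{k-1}\le\theta_D(k)\le0.
\end{equation}
The matrix that counts the proper $k$-colorings of $D$ with given colors at $p$ and $q$ is
\begin{equation}\label{matrix}
\bigl(a_D(k)+(k-1)b_D(k)\bigr)\Bigl(\theta_D(k)\,\mathbf I+\frac{1-\theta_D(k)}{k}\,\mathbf J\Bigr).
\end{equation}
These matrices multiply entrywise under parallel composition, and as matrices under series composition. Hence \textit{$w$ is multiplicative under parallel composition, and $\theta$ is multiplicative under series composition}. These are the standard reduction rules for the Potts model; see~\cite{Sokal}.

A single thread is a link of type II with
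\[
\theta(k)=-(k-1)^{-g}\qquad\text{and}\qquad w(k)=1-\frac{k}{(k-1)^g+1}<1.
\]
Let $\Pi$ be the series composition of two threads. It has both types, and
\[
\omega(k):=w_\Pi(k)=1+\frac{k}{(k-1)^{2g}-1}=1+\Bigl((k-2)\sum_{i=0}^{g-1}(k-1)^{2i}\Bigr)^{-1}
\]
is greater than $1$ and strictly decreasing on $\N_3$.

Let $A$ be a non-empty finite subset of $\N_3$. We say that a link $D$ \textit{separates} $A$ if there are real numbers $\alpha>\beta>1$ such that $w_D(k)\ge\alpha$ for all $k\in A$ and $w_D(k)\le\beta$ for all $k\in\N_3\setminus A$. For example, $\Pi$ separates $\{3,\dots,m\}$ for every $m\in\N_3$. Any separation can be made sharp by series-parallel amplification, an idea familiar from the work of Moore and Shannon~\cite{MS} on reliable circuits.

\begin{lemma}\label{lemamp}
Suppose that a link $D$ separates $A$, and let $\eps>0$. Then some link $D'$, obtained from copies of $D$ by series and parallel compositions, satisfies
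\[
\theta_{D'}(k)\ge1-\eps\quad\text{for }k\in A,
\qquad\text{and}\qquad
1\le w_{D'}(k)\le1+\eps k^{-2}\quad\text{for }k\in\N_3\setminus A.
\]
\end{lemma}

\begin{proof}
Take $\alpha$ and $\beta$ as in the definition, and fix $\gamma$ with $\beta<\gamma<\alpha$. Let $t\in\N$ be large, with $\beta^t\ge3$, and put $n=2\lceil\gamma^t\rceil$. Compose $t$ copies of $D$ in parallel, and let $D'$ be the series composition of $n$ copies of the resulting link. Then
\[
\theta_{D'}(k)=\xi(k)^n,\qquad\text{where}\quad\xi(k)=\frac{w_D(k)^t-1}{w_D(k)^t+k-1}.
\]

For $k\in A$, we have $\xi(k)>0$ and $\xi(k)\ge1-k\alpha^{-t}$. Hence $\theta_{D'}(k)\ge1-nk\alpha^{-t}$, which tends to $1$ as $t\to\infty$.

Now let $k\in\N_3\setminus A$. If $w_D(k)>1$, then $1/\xi(k)\ge1+k\beta^{-t}$. If $w_D(k)\le1$, then (\ref{anti}) gives $|\xi(k)|\le1/(k-1)\le(1+k/3)^{-1}$. So $|\xi(k)|\le(1+k\beta^{-t})^{-1}$ in both cases. As $n$ is even,
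\[
0\le\theta_{D'}(k)\le(1+k\beta^{-t})^{-n}\le\Bigl(1+\binom n3k^3\beta^{-3t}\Bigr)^{-1}.
\]
By (\ref{wtheta}), it follows that
\[
0\le w_{D'}(k)-1\le\beta^{3t}\binom n3^{-1}k^{-2}.
\]
The coefficient of $k^{-2}$ does not depend on $k$, and it tends to $0$ as $t\to\infty$ because $\gamma>\beta$.
\end{proof}

Next we separate a single value. The two links used for this purpose are shown in Figure~\ref{figlinks}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[
vertex/.style={circle,draw=black,fill=white,minimum size=2.5mm,inner sep=0pt},
wide/.style={line width=3pt,gray}]
\node[vertex,label=above:{$p$}] (p) at (2.25,1.3) {};
\node[vertex,label=below:{$q$}] (q) at (2.25,-1.3) {};
\node[vertex,label=left:{$y_1$}] (y1) at (0,0) {};
\node[vertex] (y2) at (1.5,0) {};
\node[vertex] (y3) at (3,0) {};
\node[vertex,label=right:{$y_t$}] (y4) at (4.5,0) {};
\foreach \y in {y1,y2,y3,y4} {\draw (p)--(\y); \draw (\y)--(q);}
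\draw[wide] (y1)--(y2);
\draw[wide] (y2)--(y3);
\draw[wide] (y3)--(y4);
\node[vertex,label=above:{$p$}] (pp) at (8.5,1.3) {};
\node[vertex,label=below:{$q$}] (qq) at (8.5,-1.3) {};
\node[vertex] (l) at (7.4,0) {};
\node[vertex] (r) at (9.6,0) {};
\draw (pp)--(l);
\draw (l)--(qq);
\draw (pp)--(r);
\draw[wide] (r)--(qq);
\end{tikzpicture}
\caption{The links of type I (left) and type II (right) in Lemma~\ref{lempeak}. Thin lines are threads, and thick lines are copies of $\Lambda_j$.}
\label{figlinks}
\end{figure}

\begin{lemma}\label{lempeak}
For every $m\in\N_3$ and each of the two types, some link of that type separates $\{m\}$.
\end{lemma}

\begin{proof}
For $m=3$, take $\Pi$. Let $m\ge4$. By Lemma~\ref{lemamp}, applied to $\Pi$ and $\{3,\dots,m-1\}$, there are links $\Lambda_1,\Lambda_2,\dots$, each having both types, such that
\[
\theta_{\Lambda_j}(k)\ge1-\frac1j\quad\text{for }3\le k<m,
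\qquad\text{and}\qquad
1\le w_{\Lambda_j}(k)\le1+\frac1j\quad\text{for }k\ge m.
\]
In particular, $w_{\Lambda_j}(k)\to\infty$ as $j\to\infty$ for $3\le k<m$.

\medskip
\noindent\textbf{Case 1}: type I.

Fix $t\ge2$ with $\omega(m)^t>2$. Let $\Pi_t$ be the parallel composition of $t$ copies of $\Pi$, and let $y_1,\dots,y_t$ be the middle vertices of these copies. Obtain $D_j$ from $\Pi_t$ by adding, for each $i\in[t-1]$, a copy of $\Lambda_j$ with terminals $y_i$ and $y_{i+1}$. The graph $D_j+pq$ is planar. Also $D_j$ is bipartite, with $p,q$ in one part and all $y_i$ in the other. So $D_j$ has type I.

A proper $k$-coloring $\varphi$ of $\Pi_t$ has exactly
\begin{equation}\label{fan}
b_{\Lambda_j}(k)^{t-1}\,w_{\Lambda_j}(k)^{e(\varphi)}
\end{equation}
extensions to $D_j$, where $e(\varphi)$ is the number of $i\in[t-1]$ with $\varphi(y_i)=\varphi(y_{i+1})$. Since $w_{\Pi_t}(k)=\omega(k)^t$, it follows that
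\begin{equation}\label{fanlarge}
(1+1/j)^{1-t}\,\omega(k)^t\le w_{D_j}(k)\le(1+1/j)^{t-1}\,\omega(k)^t\qquad\text{for all }k\ge m.
\end{equation}

Now fix $k$ with $3\le k<m$, and let $j\to\infty$. By (\ref{fan}), the colorings with $e(\varphi)=t-1$ dominate both $a_{D_j}(k)$ and $b_{D_j}(k)$. Hence $w_{D_j}(k)\to w_{D^*}(k)$, where $D^*$ is obtained from $\Pi_t$ by identifying $y_1,\dots,y_t$. The link $D^*$ is the series composition of two links, each consisting of $t$ parallel threads and hence having $w<1$. By (\ref{anti}) and (\ref{wtheta}),
\[
\theta_{D^*}(k)\le\frac1{(k-1)^2}\qquad\text{and}\qquad w_{D^*}(k)\le1+\frac1{k-2}\le2.
\]
As $\omega(m)^t>\max\{2,\omega(m+1)^t\}$ and $\omega$ is decreasing, this and (\ref{fanlarge}) show that $D_j$ separates $\{m\}$ for all large $j$.

\medskip
\noindent\textbf{Case 2}: type II.

Let $E_j$ be the series composition of a thread and $\Lambda_j$, and let $D_j$ be the parallel composition of $\Pi$ and $E_j$. Then $D_j$ has type II, and
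\[
w_{D_j}(k)=\omega(k)\,w_{E_j}(k),\qquad\theta_{E_j}(k)=-(k-1)^{-g}\,\theta_{\Lambda_j}(k).
\]
For $k>m$, we have $\theta_{E_j}(k)\le0$, so $w_{D_j}(k)\le\omega(k)\le\omega(m+1)$. As $j\to\infty$, we have $\theta_{E_j}(m)\to0$, so $w_{D_j}(m)\to\omega(m)$. For $3\le k<m$, we have
\[
w_{D_j}(k)\to\Bigl(1+\frac{k}{(k-1)^{2g}-1}\Bigr)\Bigl(1-\frac{k}{(k-1)^g+1}\Bigr)<1.
\]
Hence $D_j$ separates $\{m\}$ for all large $j$.
\end{proof}

We can now prescribe the behavior of a link at every $k\in\N_3$.

\begin{lemma}\label{lemuniv}
Let $S$ be a non-empty finite subset of $\N_3$, let $U_k\subseteq(0,1)$ be a non-empty open interval for each $k\in S$, and let $\eps>0$. For each of the two types, there is a link $D$ of that type with
\[
\theta_D(k)\in U_k\quad\text{for }k\in S,
\qquad\text{and}\qquad
1\le w_D(k)\le1+\eps k^{-2}\quad\text{for }k\in\N_3\setminus S.
\]
\end{lemma}

\begin{proof}
Fix $\lambda_m\in U_m$ for each $m\in S$, and let $0<\delta<1/|S|$. By Lemmas~\ref{lemamp} and~\ref{lempeak}, for each $m\in S$ there is a link $D_m$ of the required type with $1-\delta\le\theta_{D_m}(m)<1$ and
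\begin{equation}\label{off}
1\le w_{D_m}(k)\le1+\delta k^{-2}\qquad\text{for all }k\in\N_3\setminus\{m\}.
\end{equation}
The powers of $\theta_{D_m}(m)$ decrease from $1$ to $0$ in steps of size at most $\delta$. So, after replacing $D_m$ with a series composition of copies of itself, we may assume that $|\theta_{D_m}(m)-\lambda_m|\le\delta$. This replacement preserves (\ref{off}), because it replaces each $\theta_{D_m}(k)\in[0,1)$ with one of its positive powers.

Let $D$ be the parallel composition of the links $D_m$ for $m\in S$. For $m\in S$, (\ref{off}) shows that $w_D(m)/w_{D_m}(m)\to1$ as $\delta\to0$, and hence $\theta_D(m)\to\lambda_m$. For $k\in\N_3\setminus S$,
\[
1\le w_D(k)\le(1+\delta k^{-2})^{|S|}\le1+2|S|\delta k^{-2}.
\]
Thus $D$ is as required when $\delta$ is small enough.
\end{proof}

For the third step we need a graph whose list-color function is small at all $k\in S$. The four lists in the next proof are those used by Kaul, Kumar, Mudrock, Rewers, Shin and To~\cite{Kaul} for $K_{2,t}$, and again in~\cite{ZD}.

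\begin{lemma}\label{lembase}
For every $m\in\N_3$ and $\eta>0$, there is a connected bipartite $K_4$-minor-free graph $W$ with $\rho(W,k)<\eta$ for all $k\in\{3,\dots,m\}$.
\end{lemma}

\begin{proof}
Let $W$ consist of vertices $u,v_1,\dots,v_m$ and, for each $i\in[m]$, a set of $4t$ further vertices adjacent to $u$ and $v_i$ only. Every block of $W$ is a copy of $K_{2,4t}$, so $W$ is bipartite and has no $K_4$ minor. Let $3\le k\le m$. Giving $u,v_1,\dots,v_m$ a common color shows that $P(W,k)\ge k(k-1)^{4tm}$.

Choose $2$-element sets $B_1,\dots,B_m$ with union $[k]$, and put $C_i=[k]\setminus B_i$. Let $L(u)=[k]$ and $L(v_i)=C_i\cup\{k+1,k+2\}$. Split the common neighbors of $u$ and $v_i$ into $t$ quadruples, and give the vertices of each quadruple the four lists
\[
C_i\cup\{a,b\},\qquad a\in B_i,\quad b\in\{k+1,k+2\}.
\]
Suppose that $u$ and $v_i$ get colors $c$ and $d$. If $c=d$, then each of these quadruples can be colored in $(k-1)^4$ ways. If $c\ne d$, the number of ways is $(k-2)^4$, $(k-1)^2(k-2)^2$ or $k(k-1)^2(k-2)$, according as two, one or none of $c,d$ lie in $C_i$. Each of these three numbers is at most $(k-1)^4\bigl(1-(k-1)^{-2}\bigr)$.

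The color of $u$ lies in some $B_i$, and then it differs from the color of $v_i$. Hence
\[
P(W,L)\le k^{m+1}(k-1)^{4tm}\bigl(1-(k-1)^{-2}\bigr)^t.
\]
So $\rho(W,k)\le k^m\bigl(1-(k-1)^{-2}\bigr)^t$, and it suffices to take $t$ large.
\end{proof}

We are now ready to assemble the graphs.

\begin{proof}[Proof of Theorem~\ref{main1}]
Choose $\rho_k\in I_k$ for each $k\in S$. By Lemma~\ref{lembase}, there is a connected bipartite $K_4$-minor-free graph $W$ with $\rho(W,k)<\rho_k$ for all $k\in S$. In particular, $W$ is planar. Let $X$ and $Y$ be its parts, and let $\mu=|E(W)|$. Whenever we write $e=xy$ for an edge of $W$, we mean that $x\in X$ and $y\in Y$.

Let $M$ be the graph with vertex set $V(W)\cup\{z_e:e\in E(W)\}$ and with an edge $xz_e$ for each $e=xy\in E(W)$. Thus $M$ consists of stars centered in $X$ and isolated vertices forming $Y$. Given a link $D$, to be chosen below, obtain $H$ from $M$ by adding, for each $e=xy$, a copy of $D$ with terminals $z_e$ and $y$. Let $R$ be the set of all edges in these copies.

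Every $k$-list assignment $L$ of $W$ extends to $H$ by giving the list $L(y)$ to all vertices in the copy of $D$ belonging to $e=xy$. We use the same letter $L$ for this extension and for its restriction to $M$. Since $D$ is connected, these extensions are exactly the $R$-constant $k$-list assignments of $H$.

We first note that, for $k\in\N_3$,
\begin{equation}\label{forest}
P(M,L)\ge(1+k^{-2})P(M,k)\qquad\text{if }L\text{ is not constant}.
\end{equation}
Indeed, a star with $d$ leaves has at least $k(k-1)^d$ $L$-colorings, which is its number of proper $k$-colorings. Since $W$ is connected, some edge $e=xy$ has $L(x)\ne L(y)=L(z_e)$. If the star centered at $x$ has $d$ leaves, then a color in $L(x)\setminus L(z_e)$ extends to it in at least $k(k-1)^{d-1}$ ways. So this star has at least $k(k-1)^d+(k-1)^{d-1}$ $L$-colorings, and (\ref{forest}) follows.

For a $k$-list assignment $L$ of $W$ and $\lambda\in[0,1]$, define
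\[
Z_L(\lambda)=\sum_{\varphi}\ \prod_{e=xy\in E(W)}\Bigl(\lambda\,\mathbf 1_{\{\varphi(z_e)=\varphi(y)\}}+\frac{1-\lambda}{k}\Bigr),
\]
where $\varphi$ ranges over the $L$-colorings of $M$. This polynomial does not depend on $D$. It satisfies $Z_L(0)=k^{-\mu}P(M,L)$ and $Z_L(1)=P(W,L)$. If $\theta_D(k)\ge0$, then (\ref{matrix}) gives
\begin{equation}\label{PZ}
P(H,L)=\bigl(a_D(k)+(k-1)b_D(k)\bigr)^{\mu}\,Z_L(\theta_D(k)).
\end{equation}
Let $L^*$ be a constant $k$-list assignment of $W$, and put
\[
r_k(\lambda)=\min_L\frac{Z_L(\lambda)}{Z_{L^*}(\lambda)},
\]
the minimum being over all $k$-list assignments of $W$. The denominator is positive on $[0,1]$, and there are finitely many $L$ up to renaming the colors. So $r_k$ is continuous on $[0,1]$. We have $r_k(0)=1$ by (\ref{forest}), and $r_k(1)=\rho(W,k)<\rho_k$ for $k\in S$. By the intermediate value theorem and continuity, for each $k\in S$ there is a non-empty open interval $U_k\subseteq(0,1)$ with $r_k(U_k)\subseteq I_k$.

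Now let $D$ be given by Lemma~\ref{lemuniv} for these intervals and $\eps=1/(3\mu)$. We take $D$ of type I for the bipartite version of the theorem, and of type II for the $K_4$-minor-free version. For $k\in S$, (\ref{PZ}) gives
\begin{equation}\label{inS}
\min_L\frac{P(H,L)}{P(H,k)}=r_k(\theta_D(k))\in I_k,
\end{equation}
where $L$ ranges over the $R$-constant $k$-list assignments of $H$. For $k\in\N_3\setminus S$, we have $a_D(k)\ge b_D(k)$ and $w_D(k)^\mu\le\exp(k^{-2}/3)<1+k^{-2}$. So by (\ref{forest}), every non-constant $R$-constant $k$-list assignment $L$ of $H$ satisfies
\begin{equation}\label{notinS}
P(H,L)\ge b_D(k)^\mu P(M,L)\ge b_D(k)^\mu(1+k^{-2})P(M,k)>a_D(k)^\mu P(M,k)\ge P(H,k).
\end{equation}

Next we check the structure of $H$. It arises from $W$ by subdividing each edge once and replacing one of the two new edges with $D$. Hence $H$ is connected and planar. It is bipartite if $D$ has type I, and $K_4$-minor-free if $D$ has type II. Since $M$ is a forest, every cycle of $H$ contains a whole thread. So every cycle has length at least $g$ and contains at least two vertices of degree $2$ in $H$.

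Consequently, for any $v\in V(H)$, deleting all vertices of degree $2$ other than $v$ leaves a forest containing $v$. This shows that $H$ is $2$-degenerate. It also shows that $H$ is $3$-extendable: given lists of size $3$ and a color for $v$, we color the forest greedily starting from $v$, and then color the deleted vertices one at a time.

Finally, let $G=H_N$ be given by Lemma~\ref{lemears} with $s=3$, with an odd $n\ge\max\{g,2|V(H)|+10\}$, and with any sufficiently large $N$. Adding paths of odd length $n$ parallel to existing edges preserves connectivity, planarity, bipartiteness, the absence of a $K_4$ minor, $2$-degeneracy and the bound on the girth. Property (i) follows from (\ref{inS}) and Lemma~\ref{lemears}(i). Property (ii) follows from (\ref{notinS}) and Lemma~\ref{lemears}(ii). Different values of $N$ give different graphs.
\end{proof}

\section{Proofs of Theorems~\ref{main2} and~\ref{main3}}\label{sec3}

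Gluing two graphs at a vertex need not preserve equality between the two functions; see~\cite{ZD}. We therefore join them by a long path, and use the last assertion of Theorem~\ref{main1}(ii).

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $G_0$ be a bipartite graph given by Theorem~\ref{main1} for the set $S$, and let $h=|V(G_0)|$. Take any odd $n\ge2h+3$. Obtain $G$ from disjoint copies of $H$ and $G_0$ by adding a path of length $n$, with new inner vertices, from some $u\in V(H)$ to some $v\in V(G_0)$. Then $H$ is an induced subgraph of $G$, $\chi(G)=\chi(H)$, and $G$ is connected if $H$ is. As $G_0$ is $2$-degenerate and the inner vertices of the path can be colored last, $\chi_\ell(G)\le\max\{3,\chi_\ell(H)\}$.

An integer $k<\chi(H)$ belongs to none of $\F(G)$, $\F(H)$ and $S$. So let $k\ge\max\{3,\chi(H)\}$. Then
\[
P(G,k)=\frac{(k-1)^n}{k}\,P(H,k)\,P(G_0,k)>0.
\]
If $k\in\F(H)$, take a minimizing $k$-list assignment of $H$ and give the list of $u$ to all other vertices of $G$. The number of colorings is then $\rho(H,k)P(G,k)$, so $k\in\F(G)$. If $k\in S$, the same argument with $H$ and $G_0$ interchanged gives $k\in\F(G)$.

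It remains to consider $k\notin\F(H)\cup S$. Let $L$ be a $k$-list assignment of $G$. Its restriction to $H$ has at least $P(H,k)$ colorings.

\medskip
\noindent\textbf{Case 1}: $L$ is constant on $G_0$.

Each $L$-coloring of $H$ extends along the path, up to and including $v$, in at least $(k-1)^n$ ways. Each color of $v$ extends to $G_0$ in exactly $P(G_0,k)/k$ ways. Hence $P(G,L)\ge P(G,k)$.

\medskip
\noindent\textbf{Case 2}: $L$ is not constant on $G_0$.

By Theorem~\ref{main1}(ii), $G_0$ has at least $P(G_0,k)+1$ $L$-colorings. Put $T=T_n(k)$. By (\ref{Tlarge}), $T-1\ge k^h\ge P(G_0,k)$. Hence Lemma~\ref{lempath}(i) gives
\[
P(G,L)\ge P(H,k)\bigl(P(G_0,k)+1\bigr)(T-1)\ge P(H,k)\,P(G_0,k)\,T>P(G,k).
\]

Thus $k\notin\F(G)$. Varying $n$ gives infinitely many graphs.
\end{proof}

For graphs with list chromatic number $2$, we rely on the following known result.

\begin{theorem}[\cite{AM,ERT,KN}]\label{two}
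If $\chi_\ell(G)=2$, then $\F(G)\subseteq\{2\}$. Both possibilities occur for connected graphs.
\end{theorem}

In more detail, let $\Theta(2,2,2j)$ consist of two vertices joined by internally disjoint paths of lengths $2$, $2$ and $2j$. By~\cite{ERT}, successively deleting vertices of degree $1$ reduces a connected graph with $\chi_\ell\le2$ to $K_1$, an even cycle or some $\Theta(2,2,2j)$. For these graphs, $\Pl$ and $P$ agree on $\N_3$; see~\cite{KN,AM}. Both functions are multiplied by $k-1$ when a pendant vertex is added, and both are multiplicative over components. Finally, $\F(K_2)=\emptyset$ and $\F(\Theta(2,2,4))=\{2\}$; see~\cite{Thom,AM}.

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $G$ be a graph with $\chi(G)=r$ and $\chi_\ell(G)=s$. If $r=1$, then $G$ has no edges, so $s=1$ and $\F(G)=\emptyset$. The case $r=s=2$ is settled in both directions by Theorem~\ref{two}. In general, $\Pl(G,k)=P(G,k)=0$ for $k<r$, and $\Pl(G,k)=0<P(G,k)$ for $r\le k<s$. Together with Theorem~\ref{donner}, this shows that the conditions are necessary. Case (i) is realized by $K_1$.

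Now let $r,s,S$ satisfy (iii), and put $K=K_{s-1,(s-1)^{s-1}}$. It is well known that $\chi_\ell(K)\ge s$: give pairwise disjoint lists of size $s-1$ to the vertices in the smaller part, and use all their transversals as the lists in the larger part. The graph $K$ is $s$-extendable, since after coloring the prescribed vertex we can color the rest of the smaller part and then the rest of the larger part. The graph $K_r$ is also $s$-extendable, as $r\le s$. Let $H$ be obtained by identifying a vertex of $K$ with a vertex of $K_r$. Then $H$ is connected and $s$-extendable, and $\chi(H)=r$.

Apply Lemma~\ref{lemears} to $H$ with $R=E(H)$, and let $H'=H_N$ for a large $N$. Every $R$-constant list assignment of $H$ is constant, so $\rho(H',k)=1$ for all $k\ge s$. As $H'$ contains $K$, we get $\chi_\ell(H')=s$. As the added paths have odd length, $\chi(H')=r$. Therefore
\[
\F(H')=\{k\in\N:r\le k<s\}.
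\]

Let $S'=\{k\in S:k\ge s\}$. If $S'=\emptyset$, take $G=H'$. Otherwise, apply Theorem~\ref{main2} to $H'$ and $S'$. The resulting graph $G$ is connected, with $\chi(G)=r$ and $\chi_\ell(G)=s$. These two values show that $\F(G)$ and $S$ agree below $s$, and Theorem~\ref{main2} shows that they agree from $s$ onward.

For the last assertion, none of (i)--(iii) allows $S$ to be infinite or to contain $1$. Conversely, if $S$ is finite and $1\notin S$, then (iii) holds with $s=3$, where $r=2$ if $2\in S$ and $r=3$ otherwise.
\end{proof}

\section{Concluding Remarks}\label{sec4}

Theorem~\ref{main1} is best possible in several respects. A greedy count shows that $\F(G)=\emptyset$ for every forest $G$. So ``$2$-degenerate'' cannot be improved to ``$1$-degenerate'', and $K_4$ cannot be replaced by $K_3$ as the excluded minor. The value $k=2$ cannot be included in property (ii), by Theorem~\ref{two}.

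Moreover, for bipartite graphs the intervals $I_k$ cannot be replaced by prescribed rational numbers. If $G$ is bipartite with $c$ components, then
\[
P(G,5)\equiv P(G,2)=2^c\pmod 3,
\]
because the chromatic polynomial has integer coefficients. Hence $3$ does not divide $P(G,5)$, and $\rho(G,5)\ne1/3$. We have not determined which sequences $(\rho(G,k))_{k\ge3}$ occur exactly.

Our theorems describe the patterns of equality that occur, and not the graphs that have a given pattern. In particular, the problem posed in~\cite{ZD} of characterizing the graphs for which equality always persists remains open. Theorem~\ref{main1} shows that it is not enough for a graph to be bipartite and planar, or to be $K_4$-minor-free, however large its girth. However, for $m\ge4$ the type I link in Lemma~\ref{lempeak} has a $K_4$ minor and the type II link has an odd cycle, so our construction does not cover the intersection of the two classes.

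\begin{question}
Let $G$ be a bipartite graph with no $K_4$ minor. Does $\Pl(G,k)=P(G,k)>0$ imply $\Pl(G,k+1)=P(G,k+1)$?
\end{question}

\end{document}
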